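\documentclass{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\PM}[1]{\mathcal{M}(#1)}
\newcommand{\Priors}{\PM{\Theta}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Matching priors on compact spaces]{A short proof of the existence of matching priors on compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prior is called matching when the credible region it produces has frequentist coverage at least equal to its credibility. Duanmu, Roy and Smith used nonstandard analysis to show that such a prior exists whenever the parameter space is compact and the rejection probability is jointly continuous in the data and the prior. We prove their theorem in a few lines, from a finite subcover and one application of Brouwer's theorem on a simplex. The argument needs only semicontinuity in the prior, and so applies directly to relaxed credible balls in models with continuous likelihoods. It also gives their local version of the theorem under a convexity hypothesis, which we show cannot be omitted.
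\end{abstract}

\maketitle

\section{Introduction}

A set estimator can be judged by its posterior probability given the data, or by its probability of covering each fixed value of the parameter. A \emph{matching prior} reconciles the two standards: the $1-\alpha$ credible region that it produces is a $1-\alpha$ confidence set as well. Much of the literature on these priors is asymptotic, following \citet{WP63}, or relies on symmetries of the model; see \citet{DM04} for an account.

Our concern is with exact matching in general models, where there are two principal results. \citet{MN16} used a fixed point to show that a matching prior exists on a finite parameter space, provided that coverage depends continuously on the prior. \citet{DRS23} extended this to compact metric parameter spaces. They enclose the parameter space in a hyperfinite set, transfer the finite theorem to that set, and push the resulting internal prior down by means of its Loeb measure. They then show that the two priors are infinitesimally close in the Wasserstein metric and have infinitesimally close coverage. We are not aware of another proof of their theorem.

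The purpose of this paper is to give a direct one. If no prior were matching, then compactness would supply finitely many parameter values such that every prior undercovers at least one of them. Send each prior on these values to a prior that charges only the values it undercovers. A fixed point of this map undercovers all of its own atoms, which is impossible, because the coverage of a credible region averages to $1-\alpha$ under its prior. The complete proof is in Section~\ref{sec:existence}. It involves no approximation of the parameter space, no limit of priors and no appeal to the finite theorem.

The ingredients are classical. The averaging identity is well known, and both it and the idea of moving mass to undercovered values appear in \citet{MN16}. Combining a finite subcover with a partition of unity and Brouwer's theorem is the device of \citet{Browder68}, and one could instead invoke the extension by \citet{Fan61} of the lemma of \citet{KKM29}. Our contribution is to observe that this device, applied to the space of priors, replaces the entire nonstandard construction.

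The later sections are not needed for the main theorem. Section~\ref{sec:weaker} weakens its hypothesis in two ways, one of which corrects a supplementary theorem of \citet{DRS23}. Section~\ref{sec:application} treats credible balls. Numbered results of that paper are cited from its arXiv version, which we have not compared with the journal's supplement.

\section{Confidence sets and credible regions}

\subsection{Models and preliminaries}

We work in the setting of \citet{DRS23}. The sample space $X$ and the parameter space $\Theta$ are nonempty metric spaces with their Borel $\sigma$-algebras. The model $(P_\theta)_{\theta\in\Theta}$ has a product measurable density $q(\theta,x)$ with respect to a $\sigma$-finite measure $\nu$ on $X$. Write $\Priors$ for the Borel probability measures on $\Theta$. Under a prior $\pi\in\Priors$, the marginal law $\pi P$ of the data has density $m_\pi(x)=\int q(\theta,x)\,\pi(\dee\theta)$, and the posterior $P^x_\pi$ satisfies
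\begin{equation}\label{eq:bayes}
 P^x_\pi(\dee\theta)=q(\theta,x)\,\pi(\dee\theta)/m_\pi(x)
\end{equation}
for $\pi P$-almost all $x$.

Throughout, $\Theta$ is compact and $\Priors$ carries the Wasserstein metric $W_1$. For finite $S\subseteq\Theta$, we identify the set $\PM{S}$ of priors concentrated on $S$ with the probability simplex in $\Reals^S$. The Euclidean and Wasserstein topologies agree there. We rely on two textbook facts.
\begin{enumerate}
\item[(F1)] For a compact metric space $\Theta$, the metric $W_1$ induces weak convergence and makes $\Priors$ compact \citep[Ch.~6]{Villani09}.
\item[(F2)] A continuous map of a nonempty compact convex subset of $\Reals^n$ into itself has a fixed point \citep{Brouwer11}.
\end{enumerate}

\subsection{Families of credible regions and matching priors}

A randomized set estimator assigns a set $\tau(x,u)\subseteq\Theta$ to the data $x$ and an independent uniform variable $u\in[0,1]$, with the event $\theta\in\tau(x,u)$ product measurable. Its \emph{rejection probability} $\varphi(\theta,x)$ is the probability, over $u$, that $\theta\notin\tau(x,u)$. Every product measurable $\varphi\colon\Theta\times X\to[0,1]$ arises in this way, from $\tau(x,u)=\{\theta:\varphi(\theta,x)<u\}$. Fix $\alpha\in(0,1)$.

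\begin{definition}[Family of credible regions]
A \emph{family of $1-\alpha$ credible regions} is a collection $\tau=(\tau_\pi)_{\pi\in\Priors}$ of randomized set estimators whose rejection probabilities $\varphi(\theta,x;\pi)$ satisfy, for every $\pi$,
\begin{equation}\label{eq:credible}
 \int_\Theta\varphi(\theta,x;\pi)\,P^x_\pi(\dee\theta)=\alpha
 \quad\text{for $\pi P$-almost all $x$.}
\end{equation}
\end{definition}

The amount by which $\tau_\pi$ undercovers $\theta$ is
\[
 z_\theta(\pi)=\int_X\varphi(\theta,x;\pi)\,P_\theta(\dee x)-\alpha .
\]
We put $z^+_\theta=\max\{z_\theta,0\}$.

\begin{definition}[Matching prior]
A prior $\pi$ is \emph{matching} for $\tau$ if $\tau_\pi$ is a $1-\alpha$ confidence set, that is, if $z_\theta(\pi)\le0$ for every $\theta\in\Theta$.
\end{definition}

\section{Existence on compact spaces under continuity}\label{sec:existence}

The following are Assumption~1 and Theorem~1 of \citet{DRS23}.

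\begin{assumption}\label{ass:jc}
For each $\theta\in\Theta$, the map $(x,\pi)\mapsto\varphi(\theta,x;\pi)$ is continuous on $X\times\Priors$.
\end{assumption}

\begin{theorem}[Main result]\label{thm:main}
If $\Theta$ is compact, then every family of $1-\alpha$ credible regions that satisfies Assumption~\ref{ass:jc} has a matching prior.
\end{theorem}

We first record the averaging identity, which holds for any family of credible regions.

\begin{lemma}\label{lem:average}
If $S\subseteq\Theta$ is finite and $\pi\in\PM{S}$, then $\sum_{s\in S}\pi(s)\,z_s(\pi)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:bayes} and \eqref{eq:credible},
\[
 \sum_{s\in S}\pi(s)\,\varphi(s,x;\pi)\,q(s,x)=\alpha\,m_\pi(x)
\]
for $\nu$-almost all $x$ with $m_\pi(x)>0$, and both sides vanish when $m_\pi(x)=0$. Integrate with respect to $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $z_\theta$ is continuous on $\Priors$, by Assumption~\ref{ass:jc} and bounded convergence. Suppose that no prior is matching. Then the open sets $\{\pi:z_\theta(\pi)>0\}$, $\theta\in\Theta$, cover $\Priors$. By (F1), those indexed by some finite $S\subseteq\Theta$ already cover it. The denominator in
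\[
 T(\pi)(s)=\frac{z^+_s(\pi)}{\sum_{t\in S}z^+_t(\pi)},
 \qquad \pi\in\PM{S},\ s\in S,
\]
is therefore positive, and $T$ is a continuous map of the simplex $\PM{S}$ into itself. By (F2), it has a fixed point $\pi$. Since $\pi=T(\pi)$, we have $z_s(\pi)>0$ whenever $\pi(s)>0$. Thus $\sum_{s\in S}\pi(s)\,z_s(\pi)>0$, contradicting Lemma~\ref{lem:average}.
\end{proof}

\section{Weaker conditions}\label{sec:weaker}

\subsection{Semicontinuity in the prior}

Continuity in $x$ played no part in the proof. Continuity in $\pi$ can also be relaxed.

\begin{theorem}\label{thm:lsc}
Let $\Theta$ be compact and let $\tau$ be a family of $1-\alpha$ credible regions. If $C_\theta=\{\pi:z_\theta(\pi)\le0\}$ is closed for every $\theta$, then $\tau$ has a matching prior. In particular, it has one if $\pi\mapsto\varphi(\theta,x;\pi)$ is lower semicontinuous for all $\theta$ and $x$.
\end{theorem}

\begin{proof}
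By Lemma~\ref{lem:average}, $C_\theta$ contains the point mass $\delta_\theta$, so it is nonempty. The distance from $\pi$ to $C_\theta$ is continuous in $\pi$, and is positive exactly when $z_\theta(\pi)>0$. Repeat the proof of Theorem~\ref{thm:main} with this distance in place of $z^+_\theta(\pi)$. For the last claim, Fatou's lemma shows that $z_\theta$ is lower semicontinuous, so $C_\theta$ is closed.
\end{proof}

\subsection{Continuity on a subset of priors}

In their supplement, \citet{DRS23} require continuity only near a set of priors that is preserved by the maps of \citet{MN16},
\[
 Q_S(\pi)(s)=\frac{\pi(s)+z^+_s(\pi)}{1+\sum_{t\in S}z^+_t(\pi)},
 \qquad \pi\in\PM{S},\ s\in S .
\]
Their Assumption~3 reads as follows.

\begin{assumption}\label{ass:local}
There are a collection $\mathcal F$ of finite subsets of $\Theta$, a nonempty set $M\subseteq\Priors$ and an open set $M_o\subseteq\Priors$ such that
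\begin{enumerate}
\item each finite subset of $\Theta$ lies in a member of $\mathcal F$;
\item $(x,\pi)\mapsto\varphi(\theta,x;\pi)$ is continuous on $X\times M_o$ for each $\theta$;
\item $M\subseteq U\subseteq\overline U\subseteq M_o$ for some open set $U$; and
\item $Q_S(M_o\cap\PM{S})\subseteq M\cap\PM{S}$ for each $S\in\mathcal F$.
\end{enumerate}
\end{assumption}

Their Theorem~4 asserts that, for compact $\Theta$, this assumption yields a matching prior in $M_o$. Example~\ref{ex:counter} below shows that the assertion is false as stated. It becomes true once convexity is added, and the proof is then much the same as before.

\begin{theorem}\label{thm:local}
Let $\Theta$ be compact and let $\tau$ be a family of $1-\alpha$ credible regions satisfying Assumption~\ref{ass:local}. Suppose that $\conv\overline M\subseteq M_o$, as is the case if either $M$ or $M_o$ is convex. Then $\tau$ has a matching prior in $\overline M\subseteq M_o$.
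\end{theorem}

\begin{proof}
Each $z_\theta$ is continuous on $M_o$, by bounded convergence. Suppose that no prior in the compact set $\overline M$ is matching. A finite subcover gives a finite $S\subseteq\Theta$ such that
\[
 c(\pi)=\sum_{s\in S}z^+_s(\pi)>0\quad\text{for all }\pi\in\overline M .
\]
Enlarging $S$ preserves this property. Finitely supported priors are dense and $M_o$ is open and nonempty, so by Part~(1) we may assume that $S\in\mathcal F$ and that $\PM{S}$ meets $M_o$. By Part~(4), it then meets $M$.

Hence $K=\conv(\overline M\cap\PM{S})$ is a nonempty compact convex subset of the simplex, and $K\subseteq M_o$. The map $Q_S$ is continuous on $K$ and sends $K$ into $M\cap\PM{S}\subseteq K$. By (F2), it has a fixed point $\pi$, which lies in $M$. The fixed point equation says that $z^+_s(\pi)=c(\pi)\,\pi(s)$ for $s\in S$. So $z_s(\pi)>0$ whenever $\pi(s)>0$, contradicting Lemma~\ref{lem:average}.
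\end{proof}

The added hypothesis holds in both places where \citet{DRS23} use their Theorem~4. They take $M=\Priors$ to deduce their Theorem~1, and $M=\{\pi:\pi([0,a]\cup[1-a,1])\le1-b\}$ for the Bernoulli model. Both sets are convex.

\begin{example}[Failure without convexity]\label{ex:counter}
Let $X$ be a single point, so that the posterior equals the prior. Let $\Theta=\{0,1\}$ and $\alpha=1/2$, and identify $\pi$ with $p=\pi(1)$. Define
\[
 \varphi(\theta;p)=
 \begin{cases}
  \frac12+\frac12(\theta-p), & p\le\frac12,\\[2pt]
  \frac12-\frac12(\theta-p), & p>\frac12 .
 \end{cases}
\]
This takes values in $[0,1]$ and satisfies \eqref{eq:credible}. No prior is matching, because $z_1(p)=(1-p)/2>0$ for $p\le1/2$ and $z_0(p)=p/2>0$ for $p>1/2$. Now take $\mathcal F=\{\Theta\}$ and
\[
 M_o=\bigl(\tfrac38,\tfrac12\bigr)\cup\bigl(\tfrac12,\tfrac58\bigr),
 \qquad
 M=U=\bigl(\tfrac25,\tfrac{10}{21}\bigr)\cup\bigl(\tfrac{11}{21},\tfrac35\bigr).
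\]
Parts (1)--(3) of Assumption~\ref{ass:local} are clear. The map $Q_\Theta$ sends $p$ to $(1+p)/(3-p)$ for $p\le1/2$ and to $2p/(2+p)$ for $p>1/2$. It carries the left interval of $M_o$ onto the right interval of $M$, and the right onto the left. So Part~(4) holds too.
\end{example}

The gap in the original argument is in Theorem~6 of \citet{DRS23}, which locates a matching prior in a compact invariant set that is not assumed to be convex. The set $\overline M$ of the example is such a set, and contains none.

\section{Application to relaxed credible balls}\label{sec:application}

Let $\Theta\subseteq\Reals^d$ be compact. For $\mu\in\Priors$ with mean $\bar\mu$, put $B_\mu(t)=\{\theta\in\Theta:\norm{\theta-\bar\mu}\le t\}$. The ordinary $1-\alpha$ credible ball has radius
\[
 L_\alpha(\mu)=\inf\{t>0:\mu(B_\mu(t))\ge1-\alpha\}.
\]
Following \citet[Sec.~6]{DRS23}, fix a slope $\beta>0$ and soften the edge of the ball by setting
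\[
 f_{r,\mu}(\theta)=\min\bigl\{1,\max\{0,\,r-\beta\norm{\theta-\bar\mu}\}\bigr\},
 \qquad H(r,\mu)=\int f_{r,\mu}\,\dee\mu .
\]
They take the smallest $r$ with $H(r,\mu)=1-\alpha$, and then obtain continuity by averaging over levels and correcting the result. With Theorem~\ref{thm:lsc}, it is enough to take the largest such $r$.

\begin{definition}[Widest relaxed credible balls]\label{def:widest}
Let $r(\mu)=\max\{r\ge0:H(r,\mu)=1-\alpha\}$. When $m_\pi(x)>0$, let $\mu=P^x_\pi$ be given by \eqref{eq:bayes} and put $\varphi(\theta,x;\pi)=1-f_{r(\mu),\mu}(\theta)$. When $m_\pi(x)=0$, put $\varphi(\theta,x;\pi)=0$.
\end{definition}

\begin{theorem}\label{thm:balls}
Suppose that $\Theta\subseteq\Reals^d$ is compact and that $q(\cdot,x)$ is continuous for every $x$. Then Definition~\ref{def:widest} gives a family of $1-\alpha$ credible regions that has a matching prior. Moreover, for all $\mu\in\Priors$ and $\varepsilon\in(0,\alpha)$,
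\begin{equation}\label{eq:radii}
 L_\alpha(\mu)\le r(\mu)/\beta<L_{\alpha-\varepsilon}(\mu)+1/\beta .
\end{equation}
\end{theorem}

If $\Theta$ is convex, then the support of $f_{r(\mu),\mu}$ is $B_\mu(r(\mu)/\beta)$, and \eqref{eq:radii} with $\beta=1/\varepsilon$ gives the containments in Theorem~2 of \citet{DRS23}. For other $\Theta$, we claim only the comparison of radii. The likelihood need be neither Lipschitz nor bounded away from zero, so the Bernoulli model is covered directly.

\begin{corollary}\label{cor:bernoulli}
Let $X=\{0,1\}$, $\Theta=[0,1]$ and $q(\theta,x)=\theta^x(1-\theta)^{1-x}$. For every $\alpha\in(0,1)$ and $\beta>\alpha$, the family of Definition~\ref{def:widest} has a matching prior $\pi$ with $m_\pi(0)>0$ and $m_\pi(1)>0$.
\end{corollary}

The convention for $m_\pi(x)=0$ is thus immaterial in this model, and we recover their Theorem~3 without its restriction to $\alpha<0.2$. Both proofs are in Appendix~\ref{app:proofs}.

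\section{Discussion}

The only substantial tool in Section~\ref{sec:existence} is Brouwer's theorem. No proof can rest on anything essentially weaker, because Theorem~\ref{thm:main} implies Brouwer's theorem for the simplex in turn. The argument is adapted from that of \citet{Uzawa62} for market equilibria, with Lemma~\ref{lem:average} in the role of Walras' law.

Let $\Theta$ be finite, let $X$ be a single point and let $g\colon\Priors\to\Priors$ be continuous. Put $h_s(\pi)=g(\pi)(s)-\pi(s)$ and $\bar h(\pi)=\sum_s\pi(s)h_s(\pi)$. Then
\[
 \varphi(s;\pi)=\alpha+\tfrac12\min\{\alpha,1-\alpha\}\,\bigl(h_s(\pi)-\bar h(\pi)\bigr)
\]
defines a family of credible regions satisfying Assumption~\ref{ass:jc}. At a matching prior, $h_s\le\bar h$ for all $s$, with equality wherever $\pi(s)>0$. Since $\sum_sh_s=0$, we have $\bar h\ge0$. So $h_s\ge0$ wherever $\pi(s)>0$, while $h_s=g(\pi)(s)\ge0$ elsewhere. Hence every $h_s$ vanishes, and $g(\pi)=\pi$.

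Like its predecessors, our proof does not say how to compute a matching prior, and it does not extend to noncompact parameter spaces, where the finite subcover is unavailable.

\appendix

\section{Proofs deferred from Section~\ref{sec:application}}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Each $f_{r,\mu}$ is $\beta$-Lipschitz, and the mean is $1$-Lipschitz for $W_1$. Therefore
\[
 |H(r,\mu)-H(r',\mu')|\le|r-r'|+2\beta\,W_1(\mu,\mu').
\]
Also $H(0,\mu)=0$, and $H(r,\mu)=1$ for $r\ge1+\beta\diam\Theta$. So $r(\mu)$ exists, is positive and is bounded in $\mu$. If $\mu_n\to\mu$ and $r(\mu_n)\to r$, then $H(r,\mu)=1-\alpha$, whence $r\le r(\mu)$. Thus $r(\cdot)$ is upper semicontinuous. As $f_{r,\mu}(\theta)$ is jointly continuous and nondecreasing in $r$, the map $(\theta,\mu)\mapsto f_{r(\mu),\mu}(\theta)$ is upper semicontinuous too, and in particular Borel. Since $x\mapsto P^x_\pi$ is measurable, $\varphi(\cdot,\cdot;\pi)$ is product measurable. It satisfies \eqref{eq:credible} whenever $m_\pi(x)>0$, so it defines a family of credible regions.

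Fix $\theta$ and $x$. Because $q(\cdot,x)$ is continuous on a compact set, $G=\{\pi:m_\pi(x)>0\}$ is open, and \eqref{eq:bayes} shows that $\pi\mapsto P^x_\pi$ is weakly continuous on $G$. Hence $\varphi(\theta,x;\cdot)$ is lower semicontinuous at each point of $G$. At every other point it takes its least possible value, $0$, and so is lower semicontinuous there also. Theorem~\ref{thm:lsc} now gives a matching prior.

Finally, write $r=r(\mu)$. The function $f_{r,\mu}$ equals $1$ on $B_\mu((r-1)/\beta)$ and vanishes outside $B_\mu(r/\beta)$, so
\[
 \mu\bigl(B_\mu((r-1)/\beta)\bigr)\le1-\alpha\le\mu\bigl(B_\mu(r/\beta)\bigr).
\]
The second inequality gives $L_\alpha(\mu)\le r/\beta$. By right continuity, the ball of radius $L_{\alpha-\varepsilon}(\mu)$ has mass at least $1-\alpha+\varepsilon$, so the first gives $(r-1)/\beta<L_{\alpha-\varepsilon}(\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bernoulli}]
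Theorem~\ref{thm:balls} gives a matching prior. The only priors for which $m_\pi$ has a zero are $\delta_0$ and $\delta_1$, so by symmetry it suffices to show that $\delta_0$ is not matching. Its posterior given $x=0$ is $\delta_0$, and $r(\delta_0)=1-\alpha$. For small $\theta>0$ we therefore have $\varphi(\theta,0;\delta_0)=\alpha+\beta\theta$, and
\[
 z_\theta(\delta_0)=(1-\theta)(\alpha+\beta\theta)-\alpha=\theta\,(\beta-\alpha-\beta\theta)>0 .\qedhere
\]
\end{proof}

\end{document}
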